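\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Links of splice diagram singularities]
{Links of splice diagram singularities are universal abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pedersen proved that the link of a splice diagram singularity is the
universal abelian cover of a graph orbifold with the same splice
diagram, provided the equations satisfy a reducibility condition and
an orbifold congruence condition. We give a direct proof, which uses
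neither the splice quotient theorem of Neumann and Wahl nor the
theorem that the splice diagram determines the cover. Both spaces are
identified with one explicit $3$-manifold. The proof does not need
Pedersen's two conditions, so it also establishes a conjecture recorded
by Wahl.
\end{abstract}
\maketitle

\section{Introduction}

The link of a normal surface singularity is a graph manifold. When it
is a rational homology sphere it has a finite universal abelian cover,
and one would like equations for a singularity having this cover as its
link. The natural data for the problem is the splice diagram, a weighted
tree which goes back to \cite{Sie80} and \cite{EN85}. From a diagram
satisfying the semigroup condition, Neumann and Wahl \cite{NW05} wrote
down a complete intersection. Their splice quotient theorem
\cite[Theorem 7.2]{NW05} shows that its link is the universal abelian
cover if the equations also satisfy the congruence condition, that is,
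if they are equivariant for a diagonal action of the first homology
group.

Pedersen \cite[Theorem 7.5]{Ped10} extended this to graph orbifolds.
His theorem identifies the link with the universal abelian cover of
$M$ whenever, for some orbifold with the same diagram as $M$, the
exponents in the equations are reducible and satisfy an orbifold
congruence condition. The proof applies the splice quotient theorem to
the underlying manifold, pulls back by a power map, and then uses his
earlier theorem \cite{Ped11} that the diagram determines the cover.
The later treatment of orbifolds in \cite[(6.5)]{NW21} also rests on
the splice quotient theorem and a power map. So both depend on the
induction over weighted blow-ups and discriminant groups in
\cite{NW05}.

We avoid all of this by allowing negative exponents. Consider the
following diagram, for which the congruence condition fails for every
manifold \cite[Section 1]{Ped10}.
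\[
\xymatrix@R=8pt@C=32pt@M=0pt@W=0pt@H=0pt{
\circ&&&&\circ\\
&\circ\ar@{-}[ul]_{3}\ar@{-}[dl]^{18}\ar@{-}[rr]^(.25){23}^(.75){15}
&&\circ\ar@{-}[ur]^{2}\ar@{-}[dr]_{3}&\\
\circ&&&&\circ}
\]
The equation at the right node contains the monomial $z_2^5$ in the
variables of the left node. It matters only near the curve
$z_1^3+z_2^{18}=0$, and on each branch of this curve it is a constant
multiple of $z_1z_2^{-1}$. A rotation of each branch absorbs the
constant, so the topology cannot tell the two monomials apart. Among
Laurent monomials, however, an equivariant choice always exists.

The purpose of this article is to turn this remark into a proof.
Sections \ref{sec:orb} and \ref{sec:eq} recall the definitions. In
Section \ref{sec:model} we build a $3$-manifold from any choice of
Laurent monomials and show that it does not depend on the choice. In
Section \ref{sec:link} we show that one choice gives the link, and in
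Section \ref{sec:cover} that another gives the universal abelian
cover. The result, Theorem \ref{main}, contains Pedersen's theorem and
has no congruence hypothesis. For singularity links this is the
conjecture in \cite[Section 5]{Wah22}, of which we know no earlier
proof. As in \cite{Ped10}, we do not keep track of orientations.
Section \ref{sec:hyp} discusses the hypotheses.

Several ingredients are borrowed, although we prove what we need.
Lemmas \ref{weights} and \ref{curves} are essentially Lemma 3.2 and
part of Theorem 3.1 of \cite{NW05}. Lemma \ref{proper} is a form of
one inclusion in the description of the local tropicalization by Cueto,
Popescu-Pampu and Stepanov \cite[Theorem 1.2]{CPS23}, who also
apply real oriented blow-ups to these singularities in \cite{CPS22}.
The vectors $\chi_{ve}$ of Section \ref{sec:cover} correspond to
Okuma's monomial cycles \cite{Oku06}, without the positivity.

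\section{Graph Orbifolds and Their Splice Diagrams}\label{sec:orb}

A \emph{splice diagram} is a finite tree $\Gamma$ in which every vertex
is a \emph{leaf}, of valence $1$, or a \emph{node}, of valence
$\delta_v\ge3$. Each node $v$ has a sign, and a weight $d_{ve}$ on each
edge $e$ at $v$. Let $W$ be the set of leaves and $n=|W|$. For an edge
$e$ at a vertex $v$, let $W_{ve}$ be the set of leaves reached from $v$
through $e$. For a node $v$ and a vertex $j$, let $\ell_{vj}$ be the
product of the weights adjacent to the path $[v,j]$ but not on it.
Thus $d_v:=\ell_{vv}$ is the product of the weights at $v$.

\begin{defn}
$\Gamma$ is \emph{positive} if all weights and signs are positive, and
every edge $e=[u,v]$ between nodes has positive \emph{edge determinant}
$d_{ue}d_{ve}-\ell_{uv}$.
\end{defn}

From now on $\Gamma$ is positive. This is a standing assumption in
\cite{NW05}. It is implicit in \cite[Theorem 7.5]{Ped10}, whose proof
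takes the plumbing diagram to be a resolution graph, and that theorem
is false without it (Section \ref{sec:hyp}). We also assume that
$\Gamma$ has a node; otherwise both spaces in question are $S^3$.

Let $M$ be a rational homology sphere graph orbifold. As in
\cite[Sections 5 and 6]{Ped10}, we present it by a plumbing tree
$\Delta$ of circle bundles over spheres, together with one fiber $K_w$
at each leaf $w$, of orbifold degree $o_w\ge1$. There are no other
orbifold curves. Let $A$ be minus the intersection matrix and
$B=A^{-1}$. For adjacent vertices $A_{ij}=\pm1$, and reversing the
orientations of fiber and base at $i$ changes the sign of row $i$ and
column $i$. The splice diagram $\Gamma$ of $M$ is $\Delta$ with the
vertices of valence $2$ suppressed. The sign at $v$ is that of
$B_{vv}$, and
\[
d_{ve}=|\det A_{ve}|\prod_{w\in W_{ve}}o_w,
\]
where $A_{ve}$ is the matrix of the component of $\Delta-v$ in the
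direction $e$.

\begin{lemma}\label{cramer}
Put $d=|\det A|\prod_wo_w$. For suitable orientations,
$dB_{vv}=d_v$ and $dB_{vw}=o_w\ell_{vw}$ for all nodes $v$ and leaves
$w$.
\end{lemma}

\begin{proof}
As $\Delta$ is a tree, Cramer's rule says that $B_{ij}\det A$ is the
product of the numbers $-A_{kl}$ over the edges of $[i,j]$ and of the
determinants of the components of $\Delta-[i,j]$. This gives the
formulas up to sign, and also $B_{ix}B_{xj}=B_{xx}B_{ij}$ for
$x\in[i,j]$. Choose orientations so that $B_{ij}>0$ whenever $i$ and
$j$ are adjacent in the tree $\Gamma$. Since $B_{xx}>0$ at the nodes,
all $B_{vw}$ are then positive.
\end{proof}

Let $M^\circ$ be the exterior of the knots $K_w$, with meridians
$\mu_w$. Put $H=H_1(M^\circ;\Z)$, and let $N\subset H$ be spanned by
the classes $o_w\mu_w$. Then $H/N=H_1^{orb}(M)$. The \emph{universal
abelian cover} of $M$ is obtained from the covering of $M^\circ$ with
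group $H/N$ by Dehn filling along the lifts of the meridians.

\section{Splice Diagram Equations}\label{sec:eq}

Take a variable $z_w$ for each leaf. For a node $v$ put
$\ell_v=(\ell_{vw})_{w\in W}\in\Z^W$, and for a leaf $w$ let $\ell_w$
be the $w$-th unit vector. We write $t^{\ell}z$ for the action of a
scalar $t$ on $z\in\C^W$ with weights $\ell$. The \emph{$v$-weight} of
a monomial is its degree for the weights $\ell_v$.

\begin{defn}
A Laurent monomial $Z_{ve}$ is \emph{admissible} for the node $v$ and
the edge $e$ if it involves only the variables of $W_{ve}$ and has
$v$-weight $d_v$. The \emph{semigroup condition} says that all $Z_{ve}$
can be chosen with nonnegative exponents. For such a choice, a
\emph{splice diagram singularity} is a germ $X\subset(\C^W,0)$ defined by
\begin{equation}\label{spliceeq}
\sum_e a_{vie}Z_{ve}+R_{vi}=0,\qquad v\text{ a node},\quad
1\le i\le\delta_v-2 .
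\end{equation}
Here all maximal minors of each matrix $(a_{vie})_{i,e}$ are nonzero,
and $R_{vi}$ is a convergent series whose monomials have $v$-weight
greater than $d_v$.
\end{defn}

These are $n-2$ equations. The matrix at $v$ defines a line
$L_v\subset\PP^{\delta_v-1}$, and the condition on minors says that no
point of $L_v$ has two zero coordinates. Let $p_{ve}$ be the point of
$L_v$ whose $e$-th coordinate is zero. We fix the matrices for the rest
of the article.

\begin{lemma}\label{weights}
For nodes $v,x$ and a leaf $w$ we have
$d_x\ell_{vw}\ge\ell_{vx}\ell_{xw}$, with equality exactly when
$x\in[v,w]$. Hence, in the equations \eqref{spliceeq} at $x$, the
$Z_{xf}$ with $f$ not pointing toward $v$ have $v$-weight $\ell_{vx}$,
and all other monomials have larger $v$-weight.
\end{lemma}

\begin{proof}
For a node $m\in[i,j]$ the definition gives
$\ell_{im}\ell_{mj}=d_m\ell_{ij}$. Let $m$ be the node where the paths
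between $v$, $x$ and $w$ meet. Then
$d_x\ell_{vw}/(\ell_{vx}\ell_{xw})=d_xd_m/\ell_{xm}^2$. By the same
identity this is the product of the numbers
$d_{ae}d_{be}/\ell_{ab}>1$ over the edges $e=[a,b]$ of $[x,m]$. The last
statement follows by multiplying by the exponents and summing over $w$.
\end{proof}

Now let the $Z_{ve}$ be any admissible Laurent monomials. For an edge
$e$ at a vertex $v$, define $C_{ve}\subset(\C^*)^{W_{ve}}$ by imposing,
at each node $x$ beyond $e$, the equations $\sum_fa_{xif}Z_{xf}=0$ with
the term pointing back toward $v$ omitted. If $g$ is the omitted edge,
they say that $(Z_{xf})_{f\ne g}$ is proportional to the vector of
nonzero coordinates of $p_{xg}$, so they are binomial. If $e$ leads to
a leaf, then $C_{ve}=\C^*$. For a node $v$ and an edge $e=[u,v]$ put
\[
X_v=\Big\{z\in\prod_fC_{vf}:[Z_{vf}(z)]_f\in L_v\Big\},\qquad
X_e=C_{ue}\times C_{ve}.
\]
Let $G_{ve}\subset(\C^*)^{W_{ve}}$ be the one-parameter subgroup with
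the weights of a node at either end of $e$. If both ends are nodes,
their weights are proportional on $W_{ve}$ by Lemma \ref{weights}. Let
$G_{ve}^+$ be its positive real part. We regard $\arg$ as taking values
in $S^1$.

\begin{lemma}\label{curves}
The equations of $C_{ve}$, $X_v$ and $X_e$ have independent
differentials, and $C_{ve}$ is a nonempty finite union of
$G_{ve}$-orbits. It is the product of one $G_{ve}^+$-orbit with the
finite union of circles $S_{ve}:=\arg C_{ve}$, which is defined by the
arguments of the binomial equations.
\end{lemma}

\begin{proof}
Use induction on $|W_{ve}|$. Let $e=[v,x]$ with $x$ a node. For
$f\ne e$, the monomial $Z_{xf}$ has nonzero weight, so it is a finite
covering $C_{xf}\to\C^*$. The product of these coverings pulls back a
punctured line through the origin to $C_{ve}$. This gives the first
sentence for $C_{ve}$, hence for $X_e$. In the same way $X_v$ is the
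pullback of the cone over $L_v$. Finally, binomial equations split into
equations for the arguments and for the moduli. The latter are affine
linear in logarithmic coordinates, so their solutions form a single
orbit.
\end{proof}

\section{A Model for the Link}\label{sec:model}

Let $\T=(S^1)^W$. Let $E$ be the tree of lines obtained from the $L_v$
by identifying $p_{ue}$ with $p_{ve}$ for each edge $e=[u,v]$ between
nodes. Put
\[
Y_v=\Big\{(p,\zeta)\in L_v\times\prod_eS_{ve}:\
p=[r_eZ_{ve}(\zeta)]_e\text{ for some }r_e\ge0\Big\},
\]
and $Y=\bigcup_vY_v\subset E\times\T$. The set
\[
P_v=\big\{(p,\theta)\in L_v\times\big((S^1)^{\delta_v}/S^1\big):\
p=[r_e\theta_e]_e\text{ for some }r_e\ge0\big\}
\]
is $L_v$ with each $p_{ve}$ replaced by its circle of directions, so it
is a sphere with $\delta_v$ holes. The piece $Y_v$ is the pullback to
$P_v$ of the fiber bundle
$(Z_{ve})_e\colon\prod_eS_{ve}\to(S^1)^{\delta_v}/S^1$. Hence it is a
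compact $3$-manifold. For $e=[u,v]$, its boundary over $p_{ve}$ is the
union of tori
\[
Y_e=S_{ue}\times S_{ve}.
\]
If $u$ is a node, this is also the boundary of $Y_u$ over $p_{ue}$. So
$Y$ is a $3$-manifold, bounded by the $Y_e$ with $e$ ending in a leaf
$w$. Such a $Y_e$ is $S_{we}\times S^1$, and we call the circles on
which only $\zeta_w$ varies \emph{meridians}. The homology of each
torus injects into $H_1(\T)=\Z^W$, so up to isotopy the meridians are
the simple closed curves of class $\pm\ell_w$. Let $\overline Y$ be the
Dehn filling of $Y$ along the meridians.

\begin{prop}\label{independence}
Up to homeomorphism, $\overline Y$ does not depend on the choice of
admissible Laurent monomials.
\end{prop}

\begin{proof}
Mark a second choice with primes. By induction on $|W_{ve}|$ we
construct homeomorphisms $\psi_{ve}\colon S_{ve}\to S'_{ve}$ and, when
$v$ is a node, $\varphi_{ve}\colon S_{ve}\to S'_{ve}$. They will be
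translations on each component, and $\varphi_{ve}$ will be isotopic to
$\psi_{ve}$ and satisfy
\begin{equation}\label{match}
Z'_{ve}\circ\varphi_{ve}=Z_{ve}.
\end{equation}
Let $e=[v,x]$. If $x$ is a leaf, let $\psi_{ve}$ be the identity.
Otherwise let it be the restriction of $\prod_{f\ne e}\varphi_{xf}$,
which maps $S_{ve}$ onto $S'_{ve}$ by \eqref{match}. When $v$ is a
node, each component of $S_{ve}$ is an orbit of the circle acting with
weights $\ell_v$, and both $Z_{ve}$ and $Z'_{ve}\circ\psi_{ve}$ have
weight $d_v\ne0$. So their ratio is constant on each component. Composing
$\psi_{ve}$ with a suitable rotation of each component gives
$\varphi_{ve}$.

By \eqref{match}, $\mathrm{id}\times\prod_e\varphi_{ve}$ is a
homeomorphism $Y_v\to Y'_v$. On $Y_e$, for $e=[u,v]$, it is
$\psi_{ue}\times\varphi_{ve}$. If $u$ is a node, the map coming from
$Y_u$ is $\varphi_{ue}\times\psi_{ve}$, which is isotopic to it. After
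a change in collars, the maps therefore fit together to a homeomorphism
$Y\to Y'$. It is a translation on each boundary torus, so it preserves
meridians and extends over the fillings.
\end{proof}

\section{The Link of the Splice Diagram Equations}\label{sec:link}

In this section $X$ is a splice diagram singularity, $Y$ is built from
its monomials, and $T=(\C^*)^W$. We will find $Y$ in the boundary of a
real blow-up of $X$.

To each edge $e=[u,v]$ attach the cone spanned by $\ell_u$ and
$\ell_v$. Weight the variables by an interior vector of this cone. By
Lemma \ref{weights}, at every node $x$ the monomial $Z_{xf}$ pointing
toward $e$ is then strictly the heaviest. For the weights $\ell_v$ of a
node, the heaviest monomials point toward $v$, except at $v$, where all
weights agree. These patterns distinguish the nodes and edges, so the
cones are two-dimensional and form a fan. In particular
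\begin{equation}\label{plane}
\{a^{\ell_u}b^{\ell_v}:a,b>0\}=G^+_{ue}\times G^+_{ve},
\end{equation}
since the left side lies in the right side and has the same dimension.

Let $\widehat T$ be the product of $\T$ with the nonnegative part of
the toric variety of this fan \cite[Section 4.1]{Ful93}. It is a
manifold with corners, with interior $T$. It has one chart for each
edge $[u,v]$, consisting of the triples
$(s,t,y)\in[0,\infty)^2\times T$ modulo
\[
(as,bt,y)\sim(s,t,a^{\ell_u}b^{\ell_v}y),\qquad a,b>0.
\]
Restricting $y$ to a complement of the subgroup \eqref{plane} makes
$s,t,y$ coordinates. The maps
$\pi(s,t,y)=s^{\ell_u}t^{\ell_v}y\in\C^W$ and
$\arg(s,t,y)=\arg y\in\T$ are defined on all of $\widehat T$. Each
vertex has a boundary face, that of $u$ being $s=0$. The faces of the
nodes make up $\pi^{-1}(0)$. Away from them, $\pi$ only collapses the
circles in the face of each leaf $w$ on which $\arg y_w$ alone varies.

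Substitute $z=\pi(s,t,y)$ in the equations at $x$ and divide by
$s^{\ell_{ux}}t^{\ell_{vx}}$, omitting the factor for an end of the edge
which is a leaf. By Lemma \ref{weights} the results are analytic near
$\pi^{-1}(0)$. They define a set $\widehat X$, equal to $\pi^{-1}(X)$
away from $\pi^{-1}(0)$. Put $\widehat X_0=\widehat X\cap\pi^{-1}(0)$.

\begin{lemma}\label{boundary}
Near $\widehat X_0$, the set $\widehat X$ is a $4$-manifold with
corners, transverse to all strata of $\widehat T$. There is a
continuous bijection $\widehat X_0\to Y$ whose $\T$-component is $\arg$.
\end{lemma}

\begin{proof}
Let $u$ be a node. By Lemma \ref{weights}, the divided equations become
those of $X_u$ for $(s,t)=(0,1)$ and those of $X_e$ for $(s,t)=(0,0)$.
Their differentials in $y$ are independent by Lemma \ref{curves}, which
gives the first claim.

Send $y\in X_u$ to $([Z_{uf}(y)]_f,\arg y)$ and $y\in X_e$ to
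$(p_{ue},\arg y)$. This is continuous on the face of $u$: in the chart,
the point of $L_u$ has coordinates $Z_{uf}(y)$ for $f\ne e$ and
$t^cZ_{ue}(y)$, with $c>0$. By Lemma \ref{curves}, a point of $C_{uf}$
is freely determined by its argument in $S_{uf}$ and by $|Z_{uf}|>0$.
Hence $X_u/\R_{>0}$ maps bijectively to the interior of $Y_u$. By the
same lemma and \eqref{plane}, $X_e/\R_{>0}^2$ maps bijectively to $Y_e$.
\end{proof}

\begin{lemma}\label{proper}
Every sequence $z^k\to0$ in $X-\{0\}$ has a subsequence of the form
$\pi(s_k,t_k,y^k)$, in one chart, with $(s_k,t_k,y^k)$ convergent in
$[0,\infty)^2\times T$.
\end{lemma}

\begin{proof}
For each node $v$ write $z^k=r_k^{\ell_v}\eta^k$ with $r_k>0$ and
$\|\eta^k\|=1$. Then $r_k\to0$, and we pass to a subsequence on which
$\eta^k$ converges, for every $v$. By Lemma \ref{weights} the limit
$\eta\ne0$ satisfies the equations of $X_v$, but it may have zero
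coordinates.

At a node $x\ne v$, the monomials pointing away from $v$ vanish at
$\eta$ simultaneously or not at all. Working inward from the leaves, we
see that the coordinates of $\eta$ in each $W_{ve}$ are all zero or all
nonzero, according as $Z_{ve}(\eta)$ is zero or not. So
$[Z_{ve}(\eta)]_e$ is a point of $L_v$, and it has at most one zero
coordinate. If it has none, then $\eta\in T$ and we are done. Otherwise
draw an arrow from $v$ along the edge $e$ with $Z_{ve}(\eta)=0$.

Suppose that every node has an arrow. Following the arrows, we reach
either a leaf or an edge with two opposite arrows. If the arrow at $v$
points to a leaf $w$, then only $\eta_w$ is zero. In the chart of
$[v,w]$ take $s_k=r_k$ and $t_k=|\eta^k_w|$, and pass to a subsequence
on which the remaining unit factor of $\eta^k_w$ converges.

If $e=[u,v]$ has two arrows, then the limit for $u$ is nonzero on
$W_{ve}$ and the limit for $v$ is nonzero on $W_{ue}$. So $z^k$ is an
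element of $G^+_{ue}\times G^+_{ve}$ times a sequence $y^k$ converging
in $T$. By \eqref{plane}, $z^k=s_k^{\ell_u}t_k^{\ell_v}y^k$. For an
edge $f\ne e$ at $u$ we have
\[
(Z_{ue}/Z_{uf})(z^k)=t_k^c\,(Z_{ue}/Z_{uf})(y^k),\qquad c>0.
\]
The left side tends to $0$ because of the arrow at $u$. Hence
$t_k\to0$, and by symmetry $s_k\to0$.
\end{proof}

\begin{prop}\label{link}
$X$ is a complete intersection surface, smooth away from the origin,
and its link is homeomorphic to $\overline Y$.
\end{prop}

\begin{proof}
By Lemma \ref{boundary}, every point of $\widehat X_0$ is a limit of
points of $\widehat X-\widehat X_0$, and over $X-\{0\}$ the fibers of
$\pi$ are points or circles as described above. So Lemma \ref{proper}
shows that $\pi\colon\widehat X\to X$ is onto and proper near $0$. Thus
$\widehat X_0$ is compact, and the bijection $\widehat X_0\to Y$ is a
homeomorphism. Since $y_w\partial/\partial y_w$ corresponds to
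$z_w\partial/\partial z_w$, the Jacobian of \eqref{spliceeq} has rank
$n-2$ on $X-\{0\}$ near $0$.

Using a partition of unity, choose a vector field $\xi$ on $\widehat X$
near $\widehat X_0$ which points strictly inward along the faces of the
nodes and is tangent to the faces of the leaves. Its flow gives a
collar $\widehat X_0\times[0,\tau)$. In a chart $|z_w|=s^at^b|y_w|$, so
where $z_w\ne0$,
\[
\xi\log|z_w|=a\,\frac{\xi s}{s}+b\,\frac{\xi t}{t}+\xi\log|y_w| .
\]
An exponent belonging to a node is positive. As we approach a point of
$\widehat X_0$, the terms of the nodes whose faces contain that point
therefore tend to $+\infty$, and the other terms stay bounded. Hence
$\|z\|$ increases strictly along the flow lines of a thin collar. For
small $\epsilon$ the level set $\|z\|=\epsilon$ in $\widehat X$ lies in
this collar and meets each flow line once, so it is homeomorphic to $Y$.

The link is obtained from the level set by collapsing the boundary
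circles on which only $\arg y_w$ varies, which is a Dehn filling. These
circles have class $\ell_w$ in $H_1(\T)$, and the flow changes $\arg$
by a homotopy. So they correspond to the meridians of $Y$.
\end{proof}

\section{The Model as the Universal Abelian Cover}\label{sec:cover}

Let $M$ be a rational homology sphere graph orbifold with splice
diagram $\Gamma$. We read off the following from the plumbing
construction. The group $H$ is generated by the fibers $h_i$,
$i\in\Delta$, with relations $\sum_jA_{ij}h_j=0$ for $i\notin W$, and
$\mu_w=\sum_jA_{wj}h_j$. The manifold $M^\circ$ is a union of pieces
$M_v\cong S^1\times P_v$, with one boundary torus $M_e$ for each edge
$e$ at $v$, glued as $\Gamma$ prescribes. The group $H_1(M_v)$ is
generated by $h_v$ and the boundary circles $q_{ve}$ of $P_v$, with the
single relation $\sum_eq_{ve}=0$. If $j$ is the neighbor of $v$ in
$\Delta$ in the direction $e$, then $q_{ve}\equiv-A_{vj}h_j$ modulo
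$h_v$.

Fix a node $v$. At each node $x$ choose an edge $f_x$ not pointing
toward $v$, and call $(x,f)$ \emph{free} if $f\ne f_x$ is another such
edge at $x$. Attach the pieces $M_x$ to $M_v$ one at a time. Each
$H_1(M_x)$ is the direct sum of the homology of the attaching torus and
the span of its free $q_{xf}$. So by Mayer--Vietoris,
\begin{equation}\label{basis}
h_v\text{ and the $n-1$ free classes $q_{xf}$ form a basis of }H.
\end{equation}
In particular $H$ is free and each $H_1(M_e)\to H$ is injective. As $A$
is invertible, the $o_w\mu_w$ are a basis of $H\otimes\Q$. We use them
to identify $N$ with $\Z^W$ and $\T$ with $(H\otimes\R)/N$. The
subgroup $D=H/N$ of $\T$ then has quotient $\T'=(H\otimes\R)/H$, and
$H_1(\T')=H$.

\begin{prop}\label{cover}
There are admissible Laurent monomials for which $\overline Y$ is
homeomorphic to the universal abelian cover of $M$.
\end{prop}

\begin{proof}
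Let $e$ be an edge at a node $v$, and let $j$ be as above. Choose
$\chi_{ve}\in\Z^\Delta$, supported on the component of $\Delta-v$
containing $j$, such that $\chi_{ve}(j)=-A_{vj}$ and
$(A\chi_{ve})_i=0$ at every vertex $i\notin W$ of this component. We can
do this working outward, since each such $i$ has a further neighbor
whose value enters with coefficient $\pm1$. Then $A\chi_{ve}$ has entry
$-1$ at $v$, integer entries $c_w$ at the leaves $w\in W_{ve}$, and
zeros elsewhere. Applying $B$ and Lemma \ref{cramer} gives
\[
0=d\,\chi_{ve}(v)=-d_v+\sum_wo_wc_w\ell_{vw}.
\]
So $Z_{ve}=\prod_wz_w^{o_wc_w}$ is admissible.

For two edges $f,g$ at a node $x$, the vector
$A(\chi_{xf}-\chi_{xg})$ is supported on the leaves. Hence
$h_i\mapsto\chi_{xf}(i)-\chi_{xg}(i)$ is a homomorphism $H\to\Z$. Its
value on $o_w\mu_w$ is the exponent of $z_w$ in $Z_{xf}/Z_{xg}$. So
this character of $\T$ descends to $\T'$, where it induces that
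homomorphism on $H_1$. It takes the value $1$ on $q_{xf}$. It vanishes
on $h_x$, and on $q_{xk}$ and all pieces beyond $k$ for each edge
$k\ne f,g$ at $x$. Since $Y$ is defined in terms of these characters,
$D$ acts freely on $Y$, with quotient $Y/D\subset E\times\T'$. Let
$\gamma\colon Y/D\to\T'$ be the projection.

Fix $v$, and let $\Phi\colon\T'\to(S^1)^{n-1}$ have the components
$Z_{xf}/Z_{xf_x}$, for $(x,f)$ free. Then $\Phi_*h_v=0$, and the matrix
of $\Phi_*$ on the free $q_{xf}$, ordered by distance from $v$, is
triangular with ones on the diagonal. By \eqref{basis}, $\Phi$ is
therefore the projection of a splitting $\T'=S^1\times(S^1)^{n-1}$, in
which the first factor has class $h_v$ and the homology of the second
is spanned by the free $q_{xf}$. Now $Y_v/D$ is by definition the
pullback of $\Phi$ along a map $P_v\to(S^1)^{n-1}$, whose components
are $\theta_f/\theta_{f_v}$ for $x=v$ and constant for $x\ne v$. Hence
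$Y_v/D=S^1\times P_v$. For $f\ne f_v$, the boundary circle around
$p_{vf}$ maps to the unit vector $\Phi_*q_{vf}$, so $\gamma_*$ sends it
to $q_{vf}$. We obtain a homeomorphism $M_v\to Y_v/D$, taking each
$M_e$ to $Y_e/D$, whose composite with $\gamma$ induces the natural map
$H_1(M_v)\to H$.

Since $H_1(M_e)\to H$ is injective, the two homeomorphisms of tori
$M_e\to Y_e/D$ at an edge between nodes agree on homology, so they are
isotopic. After a change in collars we get a homeomorphism
$M^\circ\cong Y/D$ under which $\gamma_*$ is the identity of $H$. The
covering $Y\to Y/D$ is the pullback of $\T\to\T'$ along $\gamma$, so it
is the covering of $M^\circ$ with group $H/N$. A meridian of $Y$ at the
leaf $w$ maps to a boundary curve of class $o_w\mu_w$, so it is isotopic
to a lift of $\mu_w$. The two fillings therefore agree.
\end{proof}

The three propositions together give the main result.

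\begin{thm}\label{main}
Let $M$ be a rational homology sphere graph orbifold whose splice
diagram $\Gamma$ is positive and satisfies the semigroup condition.
Then the link of every splice diagram singularity of $\Gamma$ is
homeomorphic to the universal abelian cover of $M$.
\end{thm}

\begin{proof}
By Proposition \ref{link} the link is $\overline Y$ for one choice of
admissible monomials. By Proposition \ref{cover} the cover is
$\overline Y$ for another choice. Proposition \ref{independence}
identifies the two.
\end{proof}

Theorem 7.5 of \cite{Ped10} is the case where $R_{vi}=0$ and the
exponents are reducible and satisfy the orbifold congruence condition
for an auxiliary orbifold. The two-node result of
\cite[Section 8]{Ped10} is another special case.

\section{Remarks on the Hypotheses}\label{sec:hyp}

The edge determinants must be assumed positive. The diagram
\[
\xymatrix@R=8pt@C=32pt@M=0pt@W=0pt@H=0pt{
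\circ&&&&\circ\\
&\circ\ar@{-}[ul]_{2}\ar@{-}[dl]^{3}\ar@{-}[rr]^(.25){5}^(.75){2}
&&\circ\ar@{-}[ur]^{5}\ar@{-}[dr]_{7}&\\
\circ&&&&\circ}
\]
has edge determinant $-200$ and satisfies the semigroup condition. It
belongs to a splice of $\Sigma(2,3,5)$ and $\Sigma(2,5,7)$. This is an
integral homology sphere, so the reducibility and congruence conditions
are empty and the manifold is its own universal abelian cover. It
contains an incompressible torus. But the equations
$z_1^2+z_2^3+z_4=z_3^5+z_4^7+z_2=0$ define a smooth germ, whose link
is $S^3$.

Theorem \ref{main} is a topological statement. The action of
$H_1^{orb}(M)$ on the link is transported from a model with Laurent
monomials, and need not come from a diagonal action on $X$. The
congruence condition is still what one uses to obtain such an action,
and with it the splice quotients of \cite{NW05} and \cite{NW21}.

\end{document}
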